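\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,bbm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{sublemma}[lemma]{Sublemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\triv}{{\mathbbm 1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathcal T}}
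\newcommand{\p}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sVect}{\mathtt{sVect}}
\newcommand{\urep}{\Rep(\underline{P})}
\newcommand{\urepk}[1]{\Rep^{#1}(\underline{P})}

\begin{document}

\title{Schur algebras and the periplectic Deligne category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova-Aizenbud and Serganova built a tensor category $\urep$ as a limit of
the categories $\Rep(\p(n))$ along Duflo--Serganova functors. They proved
that it is universal for objects which carry a non-degenerate odd symmetric
form and are killed by no Schur functor.

We give a short proof of this theorem. It includes the existence of the
limit, the companion statement for objects killed by a Schur functor, and the
description of $\urep$ by a periplectic group scheme.

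The main point is that the degree $k$ Schur algebras of any two objects with
such a form are Morita equivalent, once both have rank at least $2k$. This
comes from a norm estimate for contractions of tensors in $\C^{n|n}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $V_n=\C^{n|n}$ carry a non-degenerate odd symmetric form. The operators
preserving this form make up the periplectic Lie superalgebra $\p(n)$.
Entova-Aizenbud and Serganova \cite{ES} showed that the categories
$\Rep(\p(n))$ have a limit as $n\to\infty$, and that this limit, together
with the categories $\Rep(\p(n))$ themselves, accounts for all such forms in
all tensor categories. The purpose of this paper is to prove their theorem
without any structure theory of $\p(n)$-modules.

\subsection{The Deligne category and the limit category}
We work with symmetric monoidal (SM) categories over the category $\sVect$ of
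finite-dimensional complex superspaces, and write $\Pi$ for the parity shift.
A \emph{periplectic object} is a dualizable object $X$ with a non-degenerate
symmetric form $\omega_X:X\otimes X\to\Pi\triv$.

The Karoubian Deligne category $\PP$ is freely generated by a periplectic
object $\tilde V$. So each periplectic object $X$ defines an SM functor $F_X$
on $\PP$. For $V_n\in\Rep(\p(n))$ this functor is called $I_n$.

Let $\Rep^k(\p(n))$ consist of the subquotients of finite sums of the modules
$V_n^{\otimes j}$ and $\Pi V_n^{\otimes j}$ with $j\le k$. The category of
\cite{ES} is
$$\urep=\varinjlim_k\ \varprojlim_{n\text{ even}}\Rep^k(\p(n)),$$
where the inverse limit is taken along the Duflo--Serganova functors $DS_x$.
It contains the periplectic object $\bV=(V_n)_n$, which gives a fully
faithful functor $I:\PP\to\urep$. All of this is reproved in
Section~\ref{sec:DS}.

\subsection{Universal property}\label{ssec:intro_univ}
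Let $\T$ be a $\C$-linear abelian SM category over $\sVect$ whose tensor
product is bilinear and biexact and whose unit is simple. We assume neither
rigidity nor finiteness. Let $X\in\T$ be a periplectic object. The next three
statements are the main results of \cite{ES}.

\begin{introtheorem}\label{thm:1}
Suppose that no Schur functor kills $X$. Then there is an exact SM functor
$\bF_X:\urep\to\T$ taking $(\bV,\omega_{\bV})$ to $(X,\omega_X)$. It is
faithful, and it is unique up to a unique $\otimes$-isomorphism inducing the
identity of $X$.
\end{introtheorem}

When $\T$ is a tensor category, let $P(X)$ be the group scheme of isometries
of $X$. Let $\Rep(P(X))$ be the category of those representations of $P(X)$
in $\T$ which are subquotients of finite sums of tensor powers of $X$ and
their parity shifts.

\begin{introtheorem}\label{thm:2}
\mbox{}
\begin{enumerate}
\item If no Schur functor kills $X$, then $F_X\cong\bF_X\circ I$. Composition
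with $I$ is an equivalence from exact SM functors $\urep\to\T$ to faithful SM
functors $\PP\to\T$.
\item If some Schur functor kills $X$, then for exactly one $n\ge0$ there is
a faithful exact SM functor $\bF_X:\Rep(\p(n))\to\T$ with
$F_X\cong\bF_X\circ I_n$.
\item If $\T$ is a tensor category, then in both cases $\bF_X$ induces a
tensor equivalence of its source with $\Rep(P(X))$.
\end{enumerate}
\end{introtheorem}

\begin{introcorollary}\label{cor:3}
Let $t\in\C$, let $W$ be the generator of the abelian Deligne category
$\Rep(\underline{GL}_t)$, taken over $\sVect$, and give
$X_t=W\oplus\Pi W^*$ its natural odd form. Then $\urep\cong\Rep(P(X_t))$.
\end{introcorollary}

\subsection{Schur algebras}
The \emph{rank} $\rk X$ is the supremum of those $n$ for which the Schur
functor of the $n\times n$ square does not kill $X$. For two periplectic
objects $X,Y$, let $H_k(Y,X)$ be the object of families of maps
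$Y^{\otimes j}\to X^{\otimes j}$, $j\le k$, which commute with all Brauer
diagrams. We call $E_k(X)=H_k(X,X)$ the \emph{Schur algebra} of $X$. Our
proof rests on the following statement.

\begin{introtheorem}\label{thm:morita}
Let $X,Y\in\T$ be periplectic objects of rank at least $2k$. Then
$$M\longmapsto H_k(Y,X)\otimes_{E_k(Y)}M$$
is an equivalence from $E_k(Y)$-modules in $\T$ to $E_k(X)$-modules in $\T$.
For $j\le k$, evaluation identifies the image of $Y^{\otimes j}$ with
$X^{\otimes j}$.
\end{introtheorem}

For $n\gg k$ the category $\Rep^k(\p(n))$ is the category of
$E_k(V_n)$-modules. Hence the functor of Theorem~\ref{thm:1} is given by the
formula $H_k(V_n,X)\otimes_{E_k(V_n)}(-)$, and it is exact because it is a
Morita equivalence.

\subsection{Earlier work}
The proof in \cite{ES} is modelled on the general linear case \cite{EHS}. It
uses the stabilization theorem for $\gl(m|n)$ and the recognition theorem for
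abelian envelopes from \cite{EHS}, translation functors and decomposition
numbers for $\p(n)$ from \cite{BDE}, the representation theory of
$\p(\infty)$ from \cite{Ser}, and Deligne's theorem on super fibre functors
\cite{D2}. None of these is used here.

We know of no other proof of Theorems~\ref{thm:1} and~\ref{thm:2}, but there
are now general methods for constructing abelian envelopes. Coulembier
\cite{Co2} gave a criterion in terms of splitting objects. He checked it for
$GL_t$ and $O_t$ using both fundamental theorems of invariant theory for
supergroups, together with the degree in which a projective module occurs
among tensors. Flake, Laugwitz and Posur \cite{FLP1,FLP2} obtain splitting
objects from adjoints of restriction functors. Flake and Gruber \cite{FG}
construct highest weight envelopes by Ringel duality. After applying such a
method to $\PP$, one would still have to identify the envelope with the limit
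$\urep$, to deduce faithfulness of $F_X$ from the hypothesis on Schur
functors, and to treat objects of finite rank. The argument below needs no
theory of envelopes, and faithfulness of $F_X$ comes out as a consequence. It
does not address the highest weight structure of $\urep$, which is also found
in \cite{ES}.

Several of our steps adapt known ideas. Lemma~\ref{lem:plane} is Deligne's
splitting lemma \cite[Lemme 2.8]{D2} with a form added. The estimate in
Sublemma~\ref{sub:norm} is in the manner of Garland \cite{Ga}.
Proposition~\ref{prop:extend} is the latching and matching argument for Reedy
categories \cite[Chapter 5]{Ho}, applied to the triangular structure of
Brauer diagrams \cite{SS}. Passing from a diagram of vector spaces to modules
over its commutant is Nori's construction \cite{HM}. The description of
truncated categories of supergroup representations by commutants of Brauer
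algebras, periplectic ones included, appears in Coulembier's paper
\cite{Co1}; Proposition~\ref{prop:double} gives an independent proof in the
range that we need. Its first step is a finite rank version of the
description of traceless tensors in \cite{Ser}. To our knowledge
Theorem~\ref{thm:morita}, and its use for the universal property and for the
functor $DS_x$, are new.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and shows that a periplectic object
of rank at least $n$ contains $V_n$ after an extension of scalars.
Section~\ref{sec:contr} contains the norm estimate, and
Section~\ref{sec:schur} deduces Theorem~\ref{thm:morita} from it. In
Section~\ref{sec:Repk} we identify $\Rep^k(\p(n))$ with modules over a Schur
algebra, and in Section~\ref{sec:DS} we construct $\urep$.
Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:uni1}
and~\ref{sec:uni2}.

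\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Tensor categories}
All categories are $\C$-linear and carry an action of $\sVect$, which all
functors and natural transformations respect. In an SM category the action
comes from an SM functor out of $\sVect$, which we omit from the notation.
Put $L=\Pi\triv$ and fix an isomorphism $L\otimes L\cong\triv$. The symmetry
of $L\otimes L$ is $-1$. Morphisms of superspaces and of modules are even. A
\emph{tensor category} is a rigid abelian SM category with $\End(\triv)=\C$.

For dualizable $M$ we put $\iHom(M,N)=N\otimes M^*$. We describe morphisms
between such objects by formulas in ``elements''. These formulas involve only
sums and compositions, so they make sense in any additive SM category.

Throughout, $\T$ is as in Section~\ref{ssec:intro_univ}. Let $A$ be a
non-zero commutative algebra in $\Ind\T$. Since $\triv$ is simple,
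$\triv\to A$ is a monomorphism, and hence so is $M\to A\otimes M$ for every
$M$. Thus $A\otimes(-)$ is exact and faithful. We say that something holds
\emph{locally} if, for some such $A$, it holds in the category of $A$-modules
after applying $A\otimes(-)$. The tensor product of two non-zero algebras is
non-zero, so two local statements hold over a common $A$.

\subsection{The periplectic Lie superalgebra}
The space $V_n$ has even basis vectors $e_1,\dots,e_n$ and odd basis vectors
$f_1,\dots,f_n$. The form is given by $\omega(e_i,f_i)=\omega(f_i,e_i)=1$,
and is zero on all other pairs. A \emph{monomial} is a tensor product of
basis vectors. A homogeneous operator $x$ lies in $\p(n)$ if
$$\omega(xv,w)+(-1)^{|x||v|}\omega(v,xw)=0\quad\text{for all homogeneous }v,w.$$
The category $\Rep(\p(n))$ consists of the finite-dimensional modules on
which $\p(n)_{\bar0}=\gl(n)$ integrates to $GL(n)$. These are the same as the
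representations of the supergroup $P(V_n)$, see \cite{Ma}; this fact is used
only in Section~\ref{sec:uni2}.

\subsection{The Deligne category \texorpdfstring{$\PP$}{P}}
The form of a periplectic object $X$ is called the \emph{cap}, and its
inverse $L\to X\otimes X$ is called the \emph{cup}. An \emph{isometry} is an
isomorphism preserving the form. The assignment $X\mapsto F_X$ identifies
periplectic objects and isometries in a Karoubian SM category with SM
functors from $\PP$ and their $\otimes$-transformations.

The morphisms in $\PP$ between tensor powers of $\tilde V$ and their parity
shifts are spanned by Brauer diagrams \cite{KT}. Up to sign, a diagram is a
product of caps, followed by a permutation, followed by a product of cups.

Let $\PP^k\subset\PP$ be the full subcategory of finite sums of
$\tilde V^{\otimes j}$ and $\Pi\tilde V^{\otimes j}$ with $j\le k$. It is
closed under duality, and $\PP^k\otimes\PP^l\subset\PP^{k+l}$. The same two
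properties hold for the categories $\Rep^k(\p(n))$.

\subsection{Local structure of periplectic objects}
We use two elementary facts on Schur functors \cite[Section 1]{D2}. If
$S^\lambda X=0$, then $S^\mu X=0$ for all $\mu\supset\lambda$. Also,
$S^\lambda V_n=0$ exactly when $\lambda$ contains the $(n+1)\times(n+1)$
square. Hence $\rk V_n=n$, and $\rk X=\infty$ means that no Schur functor
kills $X$. Faithful SM functors preserve the rank.

\begin{lemma}\label{lem:plane}
Let $A$ be a commutative algebra in $\Ind\T$, and let $Y\neq0$ be a
periplectic object in the category of $A$-modules. Over some non-zero
commutative $A$-algebra, $Y$ has $V_1$ as an orthogonal direct summand.
\end{lemma}

\begin{proof}
We work in $A$-modules. First, $\Sym^rY\ne0$ for all $r\geq 1$. Otherwise its
dual $\Sym^r(\Pi Y)\cong\Pi^r\wedge^rY$ would vanish too. Every Young diagram
with $r^2$ boxes has a row or a column of length at least $r$, so we would
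get $Y^{\otimes r^2}=0$. As $Y$ is a retract of $Y\otimes Y^*\otimes Y$, this
forces $Y=0$.

Grade the algebra $C=\Sym(Y)\otimes\Sym(Y^*)$ by the degree in $Y$, and let
$\delta:\triv\to Y\otimes Y^*\subset C_1$ be the coevaluation. Then
$\delta^r$ is the coevaluation of $\Sym^rY$, so $\delta$ is not nilpotent.
Therefore $1-\delta$ is not invertible in the graded ring
$\Hom(\triv,C)=\bigoplus_r\Hom(\triv,C_r)$. Multiplication by $1-\delta$ on
$C$ is a monomorphism, since $\delta$ raises the degree. It is not an
isomorphism, so $B=C/(1-\delta)C$ is non-zero.

Over $B$, the tautological maps $e:\triv\to Y$ and $Y\to\triv$ have composite
$\delta=1$. By non-degeneracy, the second one corresponds to a map $f:L\to Y$
with $\omega(e\otimes f)=\id_L$. Symmetry gives $\omega(f\otimes f)=0$.
Replacing $e$ by $e-\frac12f\circ\omega(e\otimes e)$, we also get
$\omega(e\otimes e)=0$. Now $(e,f):V_1\to Y$ preserves the form. The form on
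$V_1$ is non-degenerate, so $V_1$ splits off orthogonally.
\end{proof}

\begin{corollary}\label{cor:local}
Let $X\in\T$ be periplectic. If $\rk X\ge n$, then locally $V_n$ is an
orthogonal direct summand of $X$. If $\rk X=n$, then locally $X$ is isometric
to $V_n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:plane} to $X$, then to the orthogonal complement of
$V_1$, and so on. If the process stops after $m$ steps, then $X$ is locally
isometric to $V_m$, and $\rk X=m$. If it never stops, then $\rk X=\infty$.
\end{proof}

\section{Contractions of tensors}\label{sec:contr}

\subsection{Definition}
Fix $k$ and a periplectic object $X$ in an additive SM category. The letters
$p,q$ denote two-element subsets of $\{1,\dots,k\}$. Let $X_p$ be obtained
from $X^{\otimes k}$ by replacing the two factors in positions $p$ by one
factor $L$, labelled by $p$. For disjoint $p,q$ define $X_{pq}=X_{qp}$ in the
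same way. Tensor products in an SM category can be indexed by unordered sets,
so no signs have to be chosen.

Let $c_p$ and $u_p$ be the cap and the cup in positions $p$. For disjoint
$p,q$ we have $c_pc_q=c_qc_p$ and $u_pu_q=u_qu_p$. We get a complex
\begin{equation}\label{eq:complex}
X^{\otimes k}\xrightarrow{\ c\ }\bigoplus_pX_p\xrightarrow{\ d\ }
\bigoplus_{(p,q):\,p\cap q=\emptyset}X_{pq},
\qquad c=(c_p)_p,\quad (dw)_{p,q}=c_qw_p-c_pw_q,
\end{equation}
and a map $u=(u_p)_p:\bigoplus_pX_p\to X^{\otimes k}$.

\subsection{Tensors with prescribed contractions}

\begin{proposition}\label{prop:split}
Let $X=V_n\oplus Y$ be an orthogonal sum of periplectic objects, with
$n\ge k$.
\begin{enumerate}
\item There is a morphism $\sigma:\bigoplus_pX_p\to X^{\otimes k}$ such that
$c\sigma w=w$ for every morphism $w$ into $\bigoplus_pX_p$ with $dw=0$. It is
natural with respect to form-preserving morphisms $Y\to Y'$.
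\item There is a morphism $\tau:X^{\otimes k}\to\bigoplus_pX_p$ such that
$w\tau u=w$ for every morphism $w$ out of $\bigoplus_pX_p$ with
$w_pu_q=w_qu_p$ for all disjoint $p,q$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with superspaces.

\begin{sublemma}\label{sub:norm}
For $X=V_n$ and $n\ge k$, the complex \eqref{eq:complex} is exact in the
middle.
\end{sublemma}

\begin{proof}
We may assume $k\ge2$. Give all the spaces the Hermitian metrics for which
the monomials are orthonormal, and write $\dagger$ for the adjoint. The
symmetry isomorphisms are unitary, and $c_p^\dagger$ inserts
$\sum_i(e_i\otimes f_i+f_i\otimes e_i)$ in positions $p$. Thus:
\begin{itemize}
\item $c_pc_p^\dagger=2n$.
\item If $|p\cap q|=1$, then $c_qc_p^\dagger$ is a bijection on monomials up
to signs, so it is unitary.
\item If $p\cap q=\emptyset$, then $c_qc_p^\dagger=c_p^\dagger c_q$, since
these are even maps acting on different factors.
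\end{itemize}
Let $dw=0$. For disjoint $p,q$ we have
$\langle c_p^\dagger w_p,c_q^\dagger w_q\rangle
=\langle c_qw_p,c_pw_q\rangle=\|c_qw_p\|^2\ge0$.
Each $p$ meets exactly $2(k-2)$ sets $q$ in one point. Therefore
$$\|c^\dagger w\|^2=\sum_{p,q}\langle c_p^\dagger w_p,c_q^\dagger w_q\rangle
\ge2n\|w\|^2-\sum_{|p\cap q|=1}\|w_p\|\,\|w_q\|\ge2(n-k+2)\|w\|^2 .$$
So a vector of $\Ker d$ which is orthogonal to $\Im c$ is zero.
\end{proof}

Now let $X=V_n\oplus Y$. Define $c',d'$ in the same way as $c,d$, but with
the form on $Y$ replaced by zero. The resulting complex is a direct sum over
the sets $J\subset\{1,\dots,k\}$ of positions occupied by $Y$. The summand
for $J$ is $Y^{\otimes J}$ tensored with the complex \eqref{eq:complex} for
$V_n$ in the remaining positions. By the sublemma there are maps $s,t$,
independent of $Y$ and acting as the identity on the factors $Y$, with
$c's+td'=\id$.

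The maps $c-c'$ and $d-d'$ lower $|J|$. Hence $R=cs+td$ is unipotent, and
$R^{-1}$ is a polynomial in $R$. Suppose $dw=0$. Since $dR=dtd$, we get
$dR^{-1}w=0$, and so $w=RR^{-1}w=csR^{-1}w$. Take $\sigma=sR^{-1}$. It is
natural in $Y$ because $c,d,s,t$ are. This proves (1).

The argument did not use the symmetry of the form. It used only that its
matrix on $V_n$ is a signed permutation matrix. So it applies to
$X^*=V_n^*\oplus Y^*$ with the pairing transposed to the cup. Transposing the
conclusion gives (2).
\end{proof}

\section{Schur algebras}\label{sec:schur}

\subsection{Definition}
Let $X,Y$ be periplectic objects in $\T$, or in a category of $A$-modules.

\begin{definition}
The object $H_k(Y,X)$ is the kernel of the morphism
\begin{equation}\label{eq:H}
\bigoplus_{j\le k}F_X(\tilde V^{\otimes j})\otimes F_Y(\tilde V^{\otimes j})^*
\longrightarrow\bigoplus_{D:T\to T'}F_X(T')\otimes F_Y(T)^*,
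\qquad\phi\mapsto F_X(D)\phi-\phi F_Y(D).
\end{equation}
Here $D$ runs over the Brauer diagrams in $\PP^k$, and a family
$\phi=(\phi_j)_{j\le k}$ acts on parity shifts by $\id_L\otimes\phi_j$. We
put $E_k(X)=H_k(X,X)$.
\end{definition}

Thus $H_k(Y,X)$ is the object of natural transformations from $F_Y|_{\PP^k}$
to $F_X|_{\PP^k}$, and $H_0(Y,X)=\triv$. Composition makes $E_k(X)$ an
algebra, and makes $H_k(Y,X)$ an $(E_k(X),E_k(Y))$-bimodule. The formation of
$H_k$ commutes with exact SM functors, such as $A\otimes(-)$ and
$\sVect\to\T$.

\subsection{Extension of natural transformations}

\begin{proposition}\label{prop:extend}
Suppose that $X$ and $Y$ both have $V_n$ as an orthogonal direct summand, and
let $1\le k\le n$. Then the restriction $H_k(Y,X)\to H_{k-1}(Y,X)$ has a
section.
\end{proposition}

\begin{proof}
Let $\phi$ be an element of $H_{k-1}(Y,X)$, and let
$\psi:\bigoplus_pY_p\to\bigoplus_pX_p$ be the map which it induces. We look
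for $\phi_k:Y^{\otimes k}\to X^{\otimes k}$ with
\begin{equation}\label{eq:two}
c\phi_k=\psi c,\qquad\phi_ku=u\psi .
\end{equation}
Take $\sigma$ for $X$ and $\tau$ for $Y$ from Proposition~\ref{prop:split}.
Since $\phi$ is natural on $\PP^{k-1}$, the map $\psi c$ satisfies the
hypothesis of part (1), the map $u\psi$ satisfies that of part (2), and
$\psi$ commutes with $cu$. Thus
$$c\sigma\psi c=\psi c,\qquad u\psi\tau u=u\psi,\qquad\psi cu=cu\psi,
\qquad c\sigma c=c .$$
These four identities show that
$$\phi_k=\sigma\psi c+(\id-\sigma c)u\psi\tau$$
solves \eqref{eq:two}.

Every diagram from $k$ strands to fewer strands factors through $c$, and
every diagram in the other direction factors through $u$. So \eqref{eq:two}
says precisely that $(\phi,\phi_k)$ commutes with all morphisms between
$\tilde V^{\otimes k}$ and objects of $\PP^{k-1}$. This condition is
preserved when $\phi_k$ is conjugated by the symmetric group $S_k$. Replace
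$\phi_k$ by its average over $S_k$. A diagram from $k$ strands to $k$ strands
is a permutation or factors through $\PP^{k-1}$, so $(\phi,\phi_k)$ now lies
in $H_k(Y,X)$. The formula is linear in $\phi$, so it defines a section.
\end{proof}

\begin{corollary}\label{cor:epi}
If $X,Y\in\T$ have rank at least $k$, then $H_k(Y,X)\to H_j(Y,X)$ is an
epimorphism for all $j\le k$.
\end{corollary}

\begin{proof}
This can be checked locally. There Proposition~\ref{prop:extend} applies, by
Corollary~\ref{cor:local}.
\end{proof}

\subsection{Morita equivalence}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Write $E=E_k(X)$, $E'=E_k(Y)$, $Q=H_k(Y,X)$ and $Q'=H_k(X,Y)$.

\textbf{Step 1: the composition $Q\otimes Q'\to E$ is an epimorphism.}
For $T,T'\in\PP^k$ the object $T\otimes T'^*$ lies in $\PP^{2k}$. So an
element $\phi$ of $H_{2k}(Y,X)$ gives a map
$$\iHom(F_YT',F_YT)\longrightarrow\iHom(F_XT',F_XT).$$
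By duality, such a map is the same as an element of
$\iHom(F_YT,F_XT)\otimes\iHom(F_XT',F_YT')$, where $a\otimes b$ corresponds
to $g\mapsto agb$. Naturality of $\phi$ with respect to $D\otimes\id$ gives
the equations of $Q$ in the first factor. Naturality with respect to
$\id\otimes D^*$ gives the equations of $Q'$ in the second factor. As
$\otimes$ is biexact, we obtain a morphism
$$H_{2k}(Y,X)\longrightarrow Q\otimes Q'.$$

Naturality with respect to the coevaluation $\triv\to T\otimes T^*$ says that
$\phi$ takes $\id_{F_YT}$ to $\phi_0\cdot\id_{F_XT}$. In other words, the two
composites
$$H_{2k}(Y,X)\to Q\otimes Q'\to E\qquad\text{and}\qquad
H_{2k}(Y,X)\to H_0(Y,X)=\triv\to E$$
are equal. By Corollary~\ref{cor:epi}, the image of $Q\otimes Q'\to E$
therefore contains the unit. This image is an ideal, so it is all of $E$.

\textbf{Step 2: Morita's argument.}
The epimorphism $\mu:Q\otimes_{E'}Q'\to E$ satisfies
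$z\cdot\mu(z')=\mu(z)\cdot z'$, by associativity of composition. So
$E=\Im\mu$ acts by zero on $\Ker\mu$, and $\mu$ is an isomorphism. Exchanging
$X$ and $Y$ gives $Q'\otimes_EQ\cong E'$. Thus $Q\otimes_{E'}(-)$ is an
equivalence.

Finally, consider the maps given by evaluation:
$$Q\otimes_{E'}Q'\otimes_EX^{\otimes j}\longrightarrow
Q\otimes_{E'}Y^{\otimes j}\longrightarrow X^{\otimes j}.$$
Their composite is an isomorphism, so the second map is an epimorphism.
Exchanging $X$ and $Y$ shows that
$Q'\otimes_EX^{\otimes j}\to Y^{\otimes j}$ is an epimorphism, and hence so
is the first map. Therefore both maps are isomorphisms.
\end{proof}

\section{The subcategories \texorpdfstring{$\Rep^k(\p(n))$}{Repk(p(n))}}
\label{sec:Repk}

In this section $n\ge3k$, $V=V_n$ and $U=U(\p(n))$. The superalgebra $E_k(V)$
is formed in $\sVect$.

\subsection{Description as a module category}

\begin{proposition}\label{prop:double}
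The action on tensor powers gives a surjection $U\to E_k(V)$. Consequently,
$\Rep^k(\p(n))$ is the category of finite-dimensional $E_k(V)$-modules.
\end{proposition}

\begin{proof}
The second statement follows from the first, since the regular module
$E_k(V)$ embeds in a sum of modules $V^{\otimes j}$ and $\Pi V^{\otimes j}$
with $j\le k$. Call a tensor \emph{traceless} if all caps kill it, and let
$\Delta=\Ker c\subset V^{\otimes k}$ be the module of traceless tensors.

\textbf{Step 1: $\Delta$ is generated by $e_1\otimes\dots\otimes e_k$.}
Let $N\subset\Delta$ be the submodule generated by this vector. Apply
Proposition~\ref{prop:split} to $V=V_k\oplus V_{n-k}$. Then $\Delta$ is the
image of $\id-\sigma c$. Every monomial lies in $(V_k\oplus Y)^{\otimes k}$
for some $Y$ spanned by at most $k$ pairs $e_i,f_i$. By naturality of
$\sigma$, so does its image under $\id-\sigma c$. Thus $\Delta$ is spanned by
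traceless tensors which involve at most $2k$ indices each.

Let $V'$ be the span of the $e_i,f_i$ with $i>k$. The group $GL(n)$ preserves
$N$ and contains the permutations of the indices. As $n-k\ge2k$, it is enough
to show that $N$ contains the traceless tensors of $V'^{\otimes k}$. We prove
by descending induction on $j$ that
$$e_1\otimes\dots\otimes e_j\otimes w\in N\quad
\text{for every traceless }w\in V'^{\otimes(k-j)}.$$

This is clear for $j=k$. Assume it for some $j\geq 1$, and let
$w=\sum_vv\otimes w_v\in V'^{\otimes(k-j+1)}$ be traceless, with $v$ running
over the basis of $V'$. Each $w_v$ is traceless. Define $x_v\in\p(n)$ by
$$x_ve_j=v,\qquad x_vv'=-\omega(v,v')f_j\quad(v'\in V'),$$
and by zero on the other basis vectors. Then $N$ contains
$$\sum_vx_v(e_1\otimes\dots\otimes e_j\otimes w_v)
=e_1\otimes\dots\otimes e_{j-1}\otimes w
+e_1\otimes\dots\otimes e_j\otimes\sum_vx_vw_v .$$
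The map $v\otimes v'\mapsto x_vv'$ is the cap followed by $-f_j:L\to V$. So
the contribution of each tensor factor to $\sum_vx_vw_v$ factors through a
cap applied to $w$, and vanishes. This completes the induction.

\textbf{Step 2: surjectivity.}
We have $E_0(V)=\C$. By induction on $k$, it suffices to show that the image
of $U$ contains the kernel $K$ of $E_k(V)\to E_{k-1}(V)$. By \eqref{eq:two},
$K$ consists of the $S_k$-equivariant operators $\phi_k$ on $V^{\otimes k}$
with $c\phi_k=0$ and $\phi_ku=0$. Thus $K=(\Delta\otimes\Delta')^{S_k}$,
where $\Delta'\subset(V^{\otimes k})^*$ is the annihilator of $\Im u$.

The form identifies $\Delta'$ with $\Pi^k\Delta$. By Step 1, $\Delta'$ is
generated by the functional dual to the monomial
$m=f_{k+1}\otimes\dots\otimes f_{2k}$. Let $\theta$ be the operator which
takes $m$ to $e_1\otimes\dots\otimes e_k$ and kills the other monomials. Then
$\Delta\otimes\Delta'=U\theta U$. Averaging over $S_k$ gives
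$K=U\bar\theta U$, where $\bar\theta=\sum_{g\in S_k}g\theta g^{-1}$.

It remains to find $\bar\theta$ in the image of $U$. In
$\bigoplus_{j\le k}V^{\otimes j}$, the weight space containing $m$ is spanned
by the permutations of $m$. The projection $\pi$ onto it is a polynomial in
the diagonal matrices of $\gl(n)$. For $i\le k$, let $y_i\in\p(n)$ send
$f_{k+i}\mapsto e_i$ and $f_i\mapsto e_{k+i}$, and kill the other basis
vectors. The operator $y_1\cdots y_k\pi$ is $S_k$-equivariant, kills the
other weight spaces, and takes $m$ to $\pm e_1\otimes\dots\otimes e_k$. So it
equals $\pm\bar\theta$.
\end{proof}

\subsection{Exact functors}
The \emph{restriction} of a functor $\Phi$ on $\Rep^k(\p(n))$ will mean the
functor $\Phi\circ I_n$ on $\PP^k$.

\begin{proposition}\label{prop:functors}
\mbox{}
\begin{enumerate}
\item For any abelian category $\mathcal C$, restriction is fully faithful on
exact functors $\Rep^k(\p(n))\to\mathcal C$.
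\item If $X\in\T$ is periplectic of rank at least $2k$, then $F_X|_{\PP^k}$
is isomorphic to the restriction of an exact functor $\Rep^k(\p(n))\to\T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $E=E_k(V)$. For (2), take the functor $H_k(V,X)\otimes_E(-)$, and use
Proposition~\ref{prop:double} and Theorem~\ref{thm:morita}.

For (1), note that the kernel \eqref{eq:H} with $Y=V$ makes sense when $F_X$
is replaced by any functor $G:\PP^k\to\mathcal C$. Call it $H_k(V,G)$. The
left module $E$ is this kernel for $G=I_n$, where the factors $F_V(T)^*$ are
multiplicity spaces. The right action of $E$ is through these multiplicity
spaces. So an exact functor $\Phi$ with restriction $G$ satisfies
$\Phi(E)\cong H_k(V,G)$ as right $E$-modules. By right exactness,
$$H_k(V,G)\otimes_EM\cong\Phi(E\otimes_EM)=\Phi(M).$$
This isomorphism is natural in $M$ and in $\Phi$, and for $M=V^{\otimes j}$
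it is the evaluation map. Hence a natural transformation $\eta$ between two
restrictions has exactly one extension, namely $H_k(V,\eta)\otimes_E(-)$.
\end{proof}

\section{The \texorpdfstring{$DS$}{DS} functor and the category
\texorpdfstring{$\urep$}{Rep(P)}}\label{sec:DS}

\subsection{Stabilization}
Write $V_n=V_{n-2}\oplus V_2$, and let $x\in\p(2)\subset\p(n)$ be an odd
operator of rank $2$ with $x^2=0$. The Duflo--Serganova functor \cite{DS} is
$$DS_x:\Rep(\p(n))\to\Rep(\p(n-2)),\qquad M\mapsto\Ker(x|_M)/\Im(x|_M).$$
It is an SM functor by the K\"unneth formula. It takes $V_n$ to $V_{n-2}$, so
$DS_x\circ I_n\cong I_{n-2}$.

\begin{proposition}\label{prop:DS}
For $k\ge1$ and $n\ge6k$, the functor $DS_x$ restricts to an equivalence
$\Rep^k(\p(n))\to\Rep^k(\p(n-2))$.
\end{proposition}

\begin{proof}
\textbf{Exactness.}
In the tensor category of finite-dimensional modules over the Lie
superalgebra $\C x$, consider $X=V_n$ with the given action, and $Y=V_n$ with
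the zero action. Both have the trivial module $V_{n-2}$ as an orthogonal
summand. By Proposition~\ref{prop:extend}, the map $H_{2k}(Y,X)\to\triv$ has
a section. This means that there is an even element $z\in E_{2k}(V_n)$ with
$$xz=0,\qquad z_0=1 .$$

Let $\pi:M\to N$ be an epimorphism in $\Rep^k(\p(n))$, and let
$s\in M\otimes N^*$ be an even linear section. By
Proposition~\ref{prop:double}, the element $z$ acts on all objects of
$\Rep^{2k}(\p(n))$. The map $z\cdot s:N\to M$ commutes with $x$, because
$xz=0$. Since $\id_N$ is an invariant vector, we also have
$\pi\circ(z\cdot s)=z\cdot\id_N=\id_N$. So every short exact sequence in
$\Rep^k(\p(n))$ splits over $\C x$. Hence $DS_x$ is exact on this category,
and maps it into $\Rep^k(\p(n-2))$.

\textbf{The inverse.}
Apply Proposition~\ref{prop:functors}(2), with $n-2$ in place of $n$, to the
object $V_n$ of $\T=\Rep(\p(n))$. We get an exact functor
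$\Phi:\Rep^k(\p(n-2))\to\Rep^k(\p(n))$ with restriction $I_n$. The composites
$\Phi\circ DS_x$ and $DS_x\circ\Phi$ are exact, and have the same
restrictions as the identity functors. By
Proposition~\ref{prop:functors}(1), they are isomorphic to the identity
functors.
\end{proof}

\subsection{Construction}
Choose such an element $x$ for every even $n$. As in \cite{ES}, let
$\urepk{k}$ be the inverse limit of the categories $\Rep^k(\p(n))$ over large
even $n$, and let $\urep$ be the union of the categories $\urepk{k}$. By
Proposition~\ref{prop:DS}, the projection $\urepk{k}\to\Rep^k(\p(n))$ is an
equivalence for even $n\ge6k$. The functors $DS_x$ are SM, so tensor products
and duals can be taken termwise. Thus $\urep$ is a tensor category. Put
$\bV=(V_n)_n$ and $I=F_{\bV}$.

\begin{lemma}\label{lem:I}
The functor $I:\PP\to\urep$ is fully faithful.
\end{lemma}

\begin{proof}
By duality, we have to show that for $n\ge m$ the diagrams made of caps give
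a basis of the $\p(n)$-invariant functionals on $V_n^{\otimes m}$. By
classical invariant theory, a $GL(n)$-invariant functional is zero for odd
$m$. For $m=2r$ it is determined by its values on the permutations of the
monomial $e_1\otimes f_1\otimes\dots\otimes e_r\otimes f_r$.

Each of these monomials defines a matching of the $2r$ positions, and is
killed by all diagrams except the one for this matching. So the diagrams are
linearly independent. Next, use invariance under permutations of the indices,
and under the operator $f_i\mapsto e_i$ of $\p(n)$ applied to a monomial in
which $e_i$ has been replaced by $f_i$. It shows that the value on one
monomial determines the values on all monomials with the same matching. So
the dimension of the space of invariants is at most the number of diagrams.
\end{proof}

\section{The first universal property}\label{sec:uni1}

\subsection{Restriction to \texorpdfstring{$\PP$}{P}}

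\begin{lemma}\label{lem:multi}
Let $r\ge1$. On functors $\urep^{\times r}\to\T$ which are exact in each
variable, restriction to $\PP^{\times r}$ is fully faithful.
\end{lemma}

\begin{proof}
For $r=1$, apply Proposition~\ref{prop:functors}(1) to each $\urepk{k}$. The
extensions for different $k$ agree, because they are unique. For general $r$,
extend a natural transformation in one variable at a time. By uniqueness,
each extension remains natural, and compatible with $\sVect$, in the other
variables.
\end{proof}

\subsection{Universal property}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Since $\rk X=\infty$, Proposition~\ref{prop:functors}(2) gives for each $k$
an exact functor $\urepk{k}\to\T$ extending $F_X|_{\PP^k}$. By part (1) of
that proposition, these functors glue to an exact functor $\bF_X:\urep\to\T$
with $\bF_X\circ I\cong F_X$.

By Lemma~\ref{lem:multi}, the monoidal structure of $F_X$ extends uniquely to
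an isomorphism
$$\bF_X(M)\otimes\bF_X(N)\cong\bF_X(M\otimes N).$$
The unit, symmetry and associativity axioms are equalities of natural
transformations in one, two and three variables. They hold on $\PP$, so they
hold on $\urep$. Thus $\bF_X$ is an SM functor.

If $M\ne0$, then $\triv$ embeds in $M\otimes M^*$, so $\bF_X(M)\ne0$. Being
exact, $\bF_X$ is therefore faithful.

Finally, let $\Phi$ be another exact SM functor, with an isometry
$\Phi(\bV)\cong X$. This isometry comes from a unique $\otimes$-isomorphism
$\Phi\circ I\cong F_X$. By Lemma~\ref{lem:multi} for $r=1$, the latter
extends uniquely to an isomorphism $\Phi\cong\bF_X$. By the case $r=2$, the
extension is monoidal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(1)]
The first statement was just proved. The same arguments show that any exact
SM functor $\urep\to\T$ is faithful, and that $\otimes$-transformations
between such functors are determined by, and extend from, $\PP$. By
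Lemma~\ref{lem:I}, the restriction of such a functor to $\PP$ is faithful.
Conversely, if $F_X$ is faithful, then $\rk X=\rk\tilde V=\infty$, so $F_X$
extends to $\urep$.
\end{proof}

\section{The second universal property}\label{sec:uni2}

For a commutative algebra $A$ in $\Ind\T$, the group $P(X)(A)$ consists of
the isometries of $A\otimes X$. We write $\Rep_{\T}(P(X))$ for the category
of all representations of $P(X)$ in $\T$.

\subsection{Objects of finite rank}\label{ssec:finite}
Here the functor is obtained by the usual twist with a torsor.

\begin{proof}[Proof of Theorem~\ref{thm:2}(2)]
Faithful SM functors preserve the rank, so $n$ has to be $\rk X$. For this
$n$, Corollary~\ref{cor:local} gives a non-zero algebra $A$ and an isometry
$\theta:A\otimes V_n\to A\otimes X$. The two pullbacks of $\theta$ to
$A\otimes A$ differ by a cocycle $g\in P(V_n)(A\otimes A)$. For every
representation $M$ of $P(V_n)$, the action of $g$ is a descent datum on the
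$A$-module $A\otimes M$.

The functor $A\otimes(-)$ is exact and faithful. By the Barr--Beck theorem
\cite[Section 4]{D1}, it is an equivalence from $\Ind\T$ to $A$-modules with
descent data. So we get an object $M^g\in\Ind\T$ with
$A\otimes M^g\cong A\otimes M$. The functor $M\mapsto M^g$ is faithful, exact
and SM, and $\theta$ descends to an isometry $V_n^g\cong X$.

For $M\in\Rep(\p(n))$ the object $M^g$ is dualizable. Since $\triv$ is
compact, $M^g$ is compact as well, and so it lies in $\T$. Put
$\bF_X(M)=M^g$.
\end{proof}

\subsection{The group scheme \texorpdfstring{$P(X)$}{P(X)}}

\begin{proof}[Proof of Theorem~\ref{thm:2}(3)]
Call a subcategory \emph{closed} if it is full and stable under subquotients.
The objects $\triv$ and $L$ of $\T$ are simple, have endomorphism ring $\C$,
and are not isomorphic. So $\sVect$ is closed in $\T$.

\textbf{The case $\rk X=n<\infty$.}
We keep the notation of Section~\ref{ssec:finite}. Over $A$, conjugation by
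$\theta$ identifies $P(X)$ with $P(V_n)$. The resulting action of $P(X)$ on
$A\otimes M$ respects the descent datum. So $M\mapsto M^g$ is an SM functor
$\Rep_{\T}(P(V_n))\to\Rep_{\T}(P(X))$, and the same construction with
$\theta^{-1}$ is inverse to it. The subcategory $\Rep(\p(n))$ is closed in
$\Rep_{\T}(P(V_n))$. Its objects are the subquotients of sums of tensor
powers of $V_n$ and their shifts, because the matrix coefficients of $V_n$
generate the algebra of functions on $P(V_n)$. Hence its image is
$\Rep(P(X))$.

\textbf{The case $\rk X=\infty$.}
Consider the coalgebra $\mathcal O=\varinjlim_kE_k(X)^*$, which is the coend
of $F_X$. For a commutative algebra $A$, a morphism $\mathcal O\to A$ is the
same as an $A$-linear endomorphism of the functor $A\otimes F_X$. As usual
(compare \cite[Section 8]{D1}), the tensor product of $\PP$ makes
$\mathcal O$ a commutative bialgebra, and the algebra homomorphisms
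correspond to the monoidal endomorphisms. These are the isometries of
$A\otimes X$. Thus $\mathcal O$ is the algebra of functions on $P(X)$.

By Corollary~\ref{cor:epi}, each $E_k(X)^*$ is a subcoalgebra of
$\mathcal O$. So the $E_k(X)$-modules in $\T$ form a closed subcategory of
$\Rep_{\T}(P(X))$. For even $n\ge6k$, the functor $\bF_X$ on $\urepk{k}$
underlies the composite
$$\urepk{k}\cong\Rep^k(\p(n))\subset
\{E_k(V_n)\text{-modules in }\T\}\cong
\{E_k(X)\text{-modules in }\T\}\subset\Rep_{\T}(P(X)),$$
in which both inclusions are closed. This composite is therefore an
equivalence onto the subquotients of sums of $X^{\otimes j}$ and
$\Pi X^{\otimes j}$ with $j\le k$. The action of $P(X)$ on $\bF_X(M)$ is the
one induced on a subquotient of tensor powers. So it does not depend on $k$,
and it is compatible with tensor products. Taking the union over $k$ gives
$\urep\cong\Rep(P(X))$.
\end{proof}

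\subsection{An alternative construction of
\texorpdfstring{$\urep$}{Rep(P)}}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
The group algebra of $S_r$ embeds in $\End(W^{\otimes r})$ for every $r$, so
no Schur functor kills $W$. As $W$ is a direct summand of $X_t$, we get
$\rk X_t=\infty$. Now apply Theorem~\ref{thm:2}(3).
\end{proof}

\end{document}
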